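\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Planar graphs without cycles of length $4$, $i$ and $j$ are 3-choosable for $i\in\{5,6,7\}$ and $j\in\{8,9\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Excluding cycles of length 4 and 5 does not make a planar graph 3-colorable, so it is natural to ask which three excluded lengths do. We prove that for every $i\in\{5,6,7\}$ and $j\in\{8,9\}$, planar graphs without 4-, $i$- and $j$-cycles have Alon--Tarsi number at most 3, and hence are 3-choosable. For the lengths $4,5,9$ and $4,7,8$, this settles in list form two of the four cases left open by Jin, Kang, Schubert and Wang. For $4,5,8$ and $4,6,9$, it extends known 3-coloring theorems to arbitrary lists.
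\end{abstract}

\section{Introduction}

Steinberg conjectured in 1976 that planar graphs with no 4- or 5-cycles are 3-colorable. The list version was refuted by Voigt \cite{Voigt}, and the conjecture itself by Cohen-Addad et al.\ \cite{CHKLS}. In the positive direction, Borodin et al.\ \cite{BGRS} showed that excluding all lengths from 4 to 7 is enough. Much of the later work concerns the following question.

\begin{problem}\label{prob}
Determine the set $\mathcal B$ of pairs $(i,j)$, $5\le i<j\le 9$, for which every planar graph without 4-, $i$- and $j$-cycles is 3-colorable.
\end{problem}

Jin, Kang, Schubert and Wang \cite{JKSW} proved that $(5,8)\in\mathcal B$. The pairs $(5,7)$, $(6,7)$, $(6,8)$, $(6,9)$ and $(7,9)$ had been treated before (see \cite{JKSW,KJW}), and they listed $(5,6)$, $(5,9)$, $(7,8)$ and $(8,9)$ as undecided.

The problem is harder for lists, because the usual reductions identify vertices. Dvo\v{r}\'ak and Postle \cite{DP} introduced DP-coloring to overcome this, and proved that planar graphs without cycles of length 4 to 8 are 3-choosable. Other sets of four lengths were handled in \cite{LLRYY}. For three lengths, the closest earlier results are the following.

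\begin{theorem}[\cite{JKZ,KJZ}]\label{known}
If $(i,j)$ is $(6,8)$ or $(7,9)$, then planar graphs without 4-, $i$- and $j$-cycles are DP-3-colorable, and hence 3-choosable.
\end{theorem}

Wang \cite{Wang} obtained the same conclusion for $(6,9)$ under an extra restriction on adjacent 5- and 7-cycles.

We prove 3-choosability for six pairs by one method. Four of them, namely $(5,8)$, $(5,9)$, $(6,9)$ and $(7,8)$, are not covered by Theorem \ref{known}. We do not decide the pair $(8,9)$, nor the pair $(5,6)$, which is the last case of Erd\H{o}s's relaxation of Steinberg's conjecture.

\subsection{Notations and formulation of the main theorem}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. The \emph{Alon--Tarsi number} of a graph $H$ is the least $k$ such that the polynomial $\prod_{uv\in E(H)}(X_u-X_v)$ has a monomial with nonzero coefficient and all exponents less than $k$. It is an upper bound for the choice number \cite{AT} and for the online choice number \cite{Schauz}.

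\begin{theorem}\label{main}
Let $i\in\{5,6,7\}$ and $j\in\{8,9\}$. Every planar graph without 4-, $i$- and $j$-cycles has Alon--Tarsi number at most 3. In particular, it is 3-choosable.
\end{theorem}

Combining this with the results quoted above gives the following.

\begin{corollary}
Every pair in Problem \ref{prob}, except possibly $(5,6)$ and $(8,9)$, belongs to $\mathcal B$.
\end{corollary}

We work modulo 3. For a multigraph $H$, let
\[
P_H=\prod_{uv\in E(H)}(X_u-X_v)\ \in\ \mathbb F_3[X_v: v\in V(H)]\,/\,(X_v^3: v\in V(H)).
\]
This element is defined up to sign. Call $H$ \emph{null} if $P_H=0$, and \emph{critical} if $H$ is null but none of its proper subgraphs is. Theorem \ref{main} is an immediate consequence of the next statement.

\begin{theorem}\label{strong}
Let $i\in\{5,6,7\}$ and $j\in\{8,9\}$. No planar graph without 4-, $i$- and $j$-cycles is null.
\end{theorem}

The plan of the proof comes from Kostochka and Yancey \cite{KY}; see also \cite{BKLY}. They showed that a 4-critical graph on $n$ vertices has at least $(5n-2)/3$ edges, and combined this with Euler's formula. For list-critical graphs, a bound of about $8n/5$ was proved in \cite{BCKX}; see also \cite{Bradshaw}. We need the constant $5/3$. To get it, we follow the argument of \cite{KY} step by step, with polynomial identities in place of colorings. All identifications of vertices occur in that argument, where cycle lengths play no role. The bound then enters the initial charges of a discharging procedure.

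We write $d(v)$ for the degree of a vertex and $d(f)$ for the length of a face. The terms $k$-vertex, $k^+$-vertex, $k$-face and $k^+$-face have their usual meaning, and $[v_1\ldots v_k]$ denotes a cycle or a face. Two faces are \emph{adjacent} if they share an edge. An edge is \emph{triangular} if it lies on a 3-face, and \emph{plain} otherwise. As in \cite{JKSW}, a 3-vertex on a 3-face is called \emph{bad}. If $v$ lies on a $5^+$-face $f$, its \emph{type} $\tau(v,f)$ is the number of triangular edges among the two edges of $f$ at $v$.

For a nonempty set $R\subseteq V(H)$, the multigraph $H/R$ is obtained by deleting the edges of $H[R]$ and identifying $R$ to one vertex. Parallel edges are always kept. Put $\rho(H)=5|V(H)|-3|E(H)|$.

\section{The proof of Theorem \ref{strong}}

\subsection{The number of edges of a critical multigraph}

Given $R\subseteq V(H)$ and a map $c\colon R\to\mathbb F_3$, let $H_c$ be obtained from $H-R$ by adding a triangle $[z_0z_1z_2]$ and, for each edge $uv$ with $u\in R$ and $v\notin R$, an edge $z_{c(u)}v$.

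\begin{lemma}\label{algebra}
Let $H$ be a multigraph, $a$ and $b$ distinct vertices of $H$, and $R$ a nonempty subset of $V(H)$.
\begin{enumerate}[(1)]
\item $H$ is null if and only if $P_H$ becomes zero on putting $X_a=0$.
\item Identifying $a$ with $b$ gives a null multigraph if and only if $(X_a-X_b)^2P_H=0$.
\item If $H$ is null and $H[R]$ is not, then $H/R$ is null.
\item If $H$ is null, $a,b\in R$, and $H[R]+ab$ is not null, then $H_c$ is null for some $c$ with $c(a)\ne c(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cubing is additive in characteristic 3. So the ideal generated by the cubes of the variables is preserved by every invertible linear change of variables. For (1), pass to the variables $X_a$ and $X_v-X_a$ $(v\ne a)$, and note that $P_H$ involves only the latter. For (2), replace $X_a$ by $Y=X_a-X_b$, and note that $Y^2P_H=Y^2\cdot P_H|_{Y=0}$.

For (3) and (4), expand according to the degree in the variables of $R$:
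\[
P_H=P_{H[R]}\Big(Q_0+\sum_{u\in R}X_uQ_u+\cdots\Big),
\]
where $Q_0$ and the $Q_u$ involve only the other variables. Since $P_H=0$, the part of each degree vanishes. The lowest part gives $Q_0=0$. This is the polynomial of $H/R$ with the variable of the new vertex put to zero, so (3) follows from (1).

The next part gives $\sum_u (X_uP_{H[R]})Q_u=0$. Choose a linear functional $\mu$ on the algebra generated by the variables of $R$ with $\mu((X_a-X_b)P_{H[R]})\ne0$. Let $c(u)=\mu(X_uP_{H[R]})$. Then $c(a)\ne c(b)$ and $\sum_u c(u)Q_u=0$. Write $Z_k$ for the variable of $z_k$, and put $Z_0=0$. The triangle contributes the factor $\Delta=Z_1Z_2(Z_1-Z_2)$. We have $\Delta Z_2=-\Delta Z_1$, and $\Delta$ annihilates all monomials of degree at least 2 in $Z_1,Z_2$. Hence $P_{H_c}$ becomes $\pm\Delta\big(Q_0+Z_1\sum_u c(u)Q_u\big)=0$, and $H_c$ is null by (1).
\end{proof}

\begin{lemma}\label{density}
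Every critical multigraph $H$ satisfies $\rho(H)\le2$. If it has at least three vertices, then it is 2-connected and has minimum degree at least 3.
\end{lemma}

\begin{proof}
The critical multigraphs on at most two vertices are the loop and the triple edge, and both have $\rho\le 2$. Let $|V(H)|\ge3$, so that $H$ is loopless. Lemma \ref{algebra}(3) with $R=V(H)\setminus\{v\}$ gives $d(v)\ge3$. If $H$ were the union of two proper subgraphs with at most one common vertex, the same lemma would make one of them null. So $H$ is 2-connected.

Now let $H$ be a critical multigraph with $\rho(H)\ge3$ and with as few vertices as possible. Write $V=V(H)$ and $\rho(R)=\rho(H[R])$.

\medskip
(a) \emph{If $R\subsetneq V$ and $|R|\ge2$, then $\rho(R)\ge6$.}
The null multigraph $H/R$ has a critical subgraph $W$, and $\rho(W)\le2$ by the choice of $H$. Moreover, $W$ contains the new vertex and at least one other. Adding these other vertices to $R$ gives a larger set $R'$ with $\rho(R')\le\rho(R)+\rho(W)-5\le\rho(R)-3$. Repeating until we reach $V$ gives $\rho(R)\ge\rho(H)+3\ge 6$.

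It follows that $H$ is simple. Also, $H[R]+ab$ is not null for distinct $a,b\in R\subsetneq V$, since all its nonempty subgraphs have $\rho\ge3$.

\medskip
(b) \emph{If $R\subsetneq V$ and $|R|\ge4$, then $\rho(R)\ge7$.}
Suppose that $\rho(R)=6$. Choose distinct $a,b\in R$ with neighbors outside $R$, and take $c$ from Lemma \ref{algebra}(4). A critical subgraph $W$ of $H_c$ has $\rho(W)\le2$ and meets the triangle $[z_0z_1z_2]$ in a nonempty subgraph $T$. For $R'=R\cup(V(W)\setminus V(T))$ we have
\[
3\le\rho(R')\le\rho(R)+\rho(W)-\rho(T)\le 8-\rho(T).
\]
Here $\rho(T)\ge5$, with equality only if $T$ is a single vertex. So equality holds throughout, and $R'=V$ by (a). Equality also forces $W$ to contain the image of every edge leaving $R$. Thus $c(a)=c(b)$, a contradiction.

\medskip
(c) \emph{No triangle contains two 3-vertices.}
Let $[uvw]$ be a triangle with $d(u)=d(v)=3$, and let $u'$ and $v'$ be the third neighbors of $u$ and $v$. If $u'=v'$, then (a) gives $|V|=4$, so $H=K_4$ and $\rho(H)=2$. Thus $u'\ne v'$. In the product of the five factors involving $u$ or $v$, the coefficient of $X_u^2X_v^2$ is $\pm(X_{u'}-X_{v'})$. Hence $H-u-v+u'v'$ is null, which we have excluded.

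\medskip
(d) \emph{If $u$ and $v$ are adjacent 3-vertices, then the other two neighbors $u_1,u_2$ of $u$ are adjacent.}
Let $H'=H-u-v$. We have
\[
0=P_H=\pm(X_u-X_v)(X_u^2-sX_u+p)(X_v^2-tX_v+q)P_{H'},
\]
where $s=X_{u_1}+X_{u_2}$ and $p=X_{u_1}X_{u_2}$, and $t,q$ are defined likewise for $v$. The coefficients of $X_u^2X_v^2$ and $X_uX_v^2$ show that $t-s$ and $p-st$ annihilate $P_{H'}$. Then so does $s^2-p=(X_{u_1}-X_{u_2})^2$. By Lemma \ref{algebra}(2), identifying $u_1$ with $u_2$ in $H'$ gives a null multigraph. A critical subgraph $W$ of it contains the new vertex. If $u_1u_2\notin E(H)$, then $W$ has other vertices too. Together with $u,u_1,u_2$ they form a set $R$ with $|R|\ge4$, $v\notin R$ and $\rho(R)\le2+10-6=6$. This contradicts (b).

\medskip
By (c) and (d), each 3-vertex has at least two $4^+$-neighbors. Give each vertex its degree as charge, and let each $4^+$-vertex pass $\frac16$ to each neighbor. Every vertex ends with at least $\frac{10}3$. Hence $\rho(H)\le0$, a contradiction.
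\end{proof}

\subsection{Structural properties of the minimal counterexample $G$}

Assume that Theorem \ref{strong} fails for a pair $(i,j)$. Passing to a subgraph, we obtain a critical planar graph $G$ without 4-, $i$- and $j$-cycles. Fix an embedding of $G$ with as many 3-faces as possible. By Lemma \ref{density}, every face is bounded by a cycle and every vertex has degree at least 3. No two 3-faces are adjacent, as $G$ has no 4-cycle.

\begin{lemma}\label{faces}
The following hold.
\begin{enumerate}[(1)]
\item A face of length at most 7 is bounded by an induced cycle.
\item If a face of length $\ell\in\{5,6,7\}$ has $k$ triangular edges, then $G$ has cycles of all lengths $\ell,\ldots,\ell+k$. An 8-face has no triangular edge.
\item Let $f$ and $g$ be faces of length 5 or 6 with a common edge $ab$. If one of them is a 5-face, or if $i=5$, then $a$ and $b$ are their only common vertices.
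\end{enumerate}
\end{lemma}

\begin{proof}
We first show that no chord joins two vertices at distance 2 or 3 along a $5^+$-face $f$. Distance 3 gives a 4-cycle. Suppose that $uvw$ is a path on $f$ and $uw\in E(G)$. The triangle $[uvw]$ is not a face since $d(v)\ge3$, and $uw$ lies on no other triangle. Redrawing $uw$ inside $f$ therefore increases the number of 3-faces, a contradiction. This proves (1).

It also shows that if $5\le d(f)\le8$, then the third vertex of a 3-face adjacent to $f$ is not on $f$. If $d(f)\le7$, these third vertices are distinct, since otherwise there is a 4-cycle. As 8-cycles and 9-cycles do not both occur, (2) follows.

For (3), let $c$ be another common vertex. If $c$ were adjacent to $a$, then both faces would contain the path $cab$ by (1), and $d(a)=2$. So no such $c$ is adjacent to $a$ or $b$. Along each face, $c$ is at distance 2 from $a$ or $b$, and along a 5-face it is at distance 2 from both. As there is no 4-cycle, $f$ and $g$ are 6-faces, and $c$ is at distance 2 from $a$ along one and 3 along the other. These two paths form a 5-cycle, so $i\ne5$.
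\end{proof}

Call a 5-face \emph{special} if it has a triangular edge. By Lemma \ref{faces}(2), special faces occur only if $i=7$, and each has exactly one triangular edge.

\begin{lemma}\label{five}
No special face is adjacent to a 5-face. If a 3-vertex lies on two 5-faces, then its third face is a $7^+$-face.
\end{lemma}

\begin{proof}
Let $f=[abpqr]$ and $g=[abp'q'r']$ be adjacent. By Lemma \ref{faces}(3), their edges other than $ab$ form an 8-cycle, so $j=9$. Suppose that $f$ is special, so that $i=7$. Its triangular edge contains $p$ or $r$, say $r$. The third vertex $t$ of the 3-face on that edge lies on $g$, since otherwise there is a 9-cycle. But the edge $rt$ closes a 7-cycle if $t=r'$, and a 4-cycle if $t\in\{p',q'\}$. This proves the first statement, and excludes a 3-face in the second. A third face of length 5 or 6 would give a 9-cycle by Lemma \ref{faces}(3).
\end{proof}

For $U\subseteq V(G)$ and $v\in U$, let $o(v)$ be the number of neighbors of $v$ outside $U$. As $G$ is critical, parts (3) and (1) of Lemma \ref{algebra} give
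\begin{equation}\label{zero}
P_{G[U]}\prod_{v\in U}X_v^{o(v)}=0\qquad\text{for every nonempty } U\subseteq V(G).
\end{equation}

\begin{lemma}\label{even}
For every even cycle $C$ we have $P_C\prod_{v\in V(C)}X_v\ne0$. Consequently, every induced even cycle of $G$ contains a $4^+$-vertex, and no 10-face consists of bad vertices only.
\end{lemma}

\begin{proof}
The coefficient of $\prod X_v$ in $P_C$ is $\pm2$. This proves the first statement, and the second follows from (\ref{zero}). Suppose that all vertices of a 10-face $f$ are bad. The unique 3-face at each of them has an edge of $f$ at that vertex. A chord would thus lie on a 3-face sharing two edges with $f$, which gives a 2-vertex. So the boundary of $f$ is induced, a contradiction.
\end{proof}

In the rest of this subsection, let $(i,j)=(5,9)$, and call the $7^+$-faces \emph{large}. A 6-face has at most two triangular edges, and a 7-face has at most one. By Lemma \ref{faces}(3) and the absence of 9-cycles,
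\begin{equation}\label{no366}
\text{no bad vertex lies on two 6-faces.}
\end{equation}

A plain edge of a 6-face is \emph{poor} if both its ends are bad. The 6-face is then also called \emph{poor}, and it has only one poor edge. We always label a poor face as $f=[v_1\ldots v_6]$, with poor edge $v_2v_3$ and adjacent 3-faces $[v_1v_2x]$ and $[v_3v_4y]$. There are two such labelings. The vertices $v_5$ and $v_6$ have type 0 on $f$, so they are not bad. In particular, neither $v_1$ nor $v_4$ is an end of a poor edge.

A poor face is a \emph{hook} if it can be labeled so that $d(v_1)=4$ and both $x$ and $v_4$ are bad. Hooks will always carry this labeling. A hook \emph{leans on} the other face containing $v_5v_6$ if $v_6$ is a 4-vertex on a 3-face, $d(v_5)=3$, and the neighbor of $v_5$ outside the hook is bad.

\begin{lemma}\label{hook}
Let $f$ be a hook.
\begin{enumerate}[(1)]
\item At least one of $v_5,v_6$ is a $4^+$-vertex.
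\item If $f$ leans on a 6-face $F$, then $F$ has two opposite triangular edges, and no other hook leans on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\{v_1,v_2,v_3,v_4,x\}$. As there is no 4-cycle, $x$ has no neighbor on $f$ besides $v_1$ and $v_2$. Suppose that $U\supseteq S\cup\{v_5,v_6\}$, and that every edge of $G[U]$ meeting $S$ belongs to $f$ or to $[v_1v_2x]$. Write $X_k$ for $X_{v_k}$. The factors of (\ref{zero}) that involve $S$ have the product
\begin{multline*}
\pm X_1X_xX_3X_4\,(X_1-X_2)(X_1-X_x)(X_2-X_x)\\
{}\cdot(X_1-X_6)(X_2-X_3)(X_3-X_4)(X_4-X_5).
\end{multline*}
To obtain $\prod_{v\in S}X_v^2$, we must take $X_2^2X_x$ from the three factors of the triangle, and then $X_1,X_3,X_4,X_5$ from the last four factors. Hence the coefficient of $\prod_{v\in S}X_v^2$ in this product is $\pm X_5$.

(1) Suppose that $d(v_5)=d(v_6)=3$, and take $U=S\cup\{v_5,v_6\}$. Extracting this coefficient from (\ref{zero}) gives $X_5^2X_6(X_5-X_6)=0$, which is false.

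(2) Write $F=[v_6v_5bcza]$. Both $v_6$ and $b$ have type 1 on $F$, so $av_6$ and $bc$ are triangular. Suppose that a second hook $f^*$ leans on $F$, and mark its labels with stars. Then $v_5^*=z$, one of $a,c$ is $v_6^*$, and the other is bad. By Lemma \ref{faces}(3), each hook meets $F$ in just one edge.

We claim that the four 3-faces adjacent to $f$ or $f^*$ are distinct, and that none is adjacent to $F$. By (\ref{no366}), the face $[v_3v_4y]$ is adjacent to no 6-face but $f$, and $[v_1v_2x]$ can be adjacent to another 6-face only along $v_1x$. That face is not $F$, since $v_1$ is not on $F$. If it is $f^*$, then $v_1=v_1^*$. This gives a 5-cycle if $v_6^*=c$, and a 4-cycle through the 3-face on $av_6$ if $v_6^*=a$. The claim follows by symmetry.

Let $U=S\cup S^*\cup V(F)$. The vertices $v_5$ and $z$ lie on no 3-face, and every other vertex of $U$ lies on exactly one. By the claim, the three parts of $U$ are disjoint, and $U$ contains neither $y$, nor $y^*$, nor the third vertex of a 3-face adjacent to $F$. So an edge of $G[U]$ that is not on $f$, $f^*$, $F$, $[v_1v_2x]$ or $[v_1^*v_2^*x^*]$ is plain and joins $\{v_1,x\}$ to $\{v_1^*,x^*\}$. Up to symmetry it is $v_1v_1^*$, $xv_1^*$ or $xx^*$. If $v_6^*=a$, these close a 4-cycle, a 5-cycle, and the 9-cycle $[xv_2v_3v_4v_5v_6av_1^*x^*]$, respectively. If $v_6^*=c$, they close the 9-cycles
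\[
[v_1xv_2v_3v_4v_5bcv_1^*],\qquad [xv_1v_2v_3v_4v_5bcv_1^*],\qquad [xv_2v_3v_4v_5bcv_1^*x^*].
\]
Thus there is no such edge. Now extract the coefficient of $\prod_{v\in S\cup S^*}X_v^2$ from (\ref{zero}). The hooks contribute $\pm X_{v_5}X_z$, and $o(v)=1$ for the other four vertices of $F$. We get $P_F\prod_{v\in V(F)}X_v=0$, contrary to Lemma \ref{even}.
\end{proof}

\subsection{Discharging in $G$ when $(i,j)\neq(5,9)$}

For a real number $\lambda>2$, give each vertex $v$ the charge $(\frac\lambda2-3)d(v)-\lambda+10$, and give each face the charge $-\lambda$. By Euler's formula and Lemma \ref{density}, the total charge is
\begin{equation}\label{total}
10|V(G)|-6|E(G)|-2\lambda\le4-2\lambda<0.
\end{equation}
It therefore suffices to move the charges so that every final charge is nonnegative.

In this subsection $\lambda=18$. Thus a vertex $v$ has $6d(v)-8$ to spend, and each face needs 18. If a $4^+$-vertex $v$ lies on $k$ 3-faces, then its types on the other faces sum to $2k$. Hence
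\begin{equation}\label{budget}
6k+\sum_{f\ni v,\ d(f)\ge5}\big(4-\tau(v,f)\big)=4d(v)\le6d(v)-8.
\end{equation}

\begin{lemma}
$(i,j)\ne(5,8)$.
\end{lemma}

\begin{proof}
Suppose that $(i,j)=(5,8)$. Each vertex sends 6 to each incident 3-face. To each other incident face $f$, a vertex $v$ sends 2 if it is bad, $\frac{10}3$ if it is any other 3-vertex, and $4-\tau(v,f)$ if it is a $4^+$-vertex. A 3-vertex spends exactly 10, and (\ref{budget}) covers the other vertices.

A 3-face or a $9^+$-face receives at least 18. A 6- or 7-face without triangular edges receives at least 20. By Lemma \ref{faces}(2), any remaining face is a 6-face with one triangular edge. It would receive $2\cdot2+4\cdot\frac{10}3=18-\frac23$ if all its vertices had degree 3. By Lemma \ref{even} it contains a $4^+$-vertex, which adds at least $\frac23$. This contradicts (\ref{total}).
\end{proof}

\begin{lemma}
$i\notin\{6,7\}$.
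\end{lemma}

\begin{proof}
Suppose that $i\in\{6,7\}$. Then 6-faces and 8-faces have no triangular edges, and 7-faces have at most one. Each vertex sends 6 to each incident 3-face. To an incident $5^+$-face $f$, a vertex $v$ sends 2 if $v$ is bad or $d(f)\ge9$. Otherwise it sends
\begin{itemize}
\item $\frac{14}5$ if $d(f)\in\{7,8\}$, and 3 if $d(f)=6$;
\item $\frac{18}5$ if $f$ is a 5-face that is not special;
\item $4-\tau(v,f)+m$ if $f$ is special, where $m$ is the number of plain edges of $f$ at $v$ that lie on a $9^+$-face.
\end{itemize}

Let $v$ be a $4^+$-vertex. Compared with (\ref{budget}), it saves one unit for each plain edge at $v$ of each incident $9^+$-face. These savings pay for the terms $m$, and no other amount exceeds the one in (\ref{budget}). A bad vertex spends 10. For the other 3-vertices we use Lemma \ref{five}. One on a special face spends at most $(4+m)+2m+3(2-m)=10$. One on two 5-faces spends at most $2\cdot\frac{18}5+\frac{14}5=10$. Any other spends at most $\frac{18}5+6<10$.

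A 7-face receives at least $2\cdot2+5\cdot\frac{14}5=18$, and the other non-special faces clearly receive at least 18. Let $[u_1\ldots u_5]$ be special, with $u_1u_2$ triangular. Each of $u_3,u_4,u_5$ sends it at least 4. If $u_2$ is not bad, it sends at least 3. If $u_2$ is bad, then the other face on $u_2u_3$ has a triangular edge. As $i=7$, that face is a $9^+$-face by Lemma \ref{five}, so $u_3$ sends at least 5. In both cases $u_2$ and $u_3$ together send at least 7, and so do $u_1$ and $u_5$. The face receives at least $7+7+4=18$, which contradicts (\ref{total}).
\end{proof}

\subsection{Discharging in $G$ when $(i,j)=(5,9)$}

Take $\lambda=\frac{35}2$ and multiply all charges by 24. Now a vertex $v$ has $138d(v)-180$ to spend, and each face needs 420. A vertex is \emph{rich} if it is a $5^+$-vertex, or a 4-vertex on no 3-face.

The two labelings of a poor face $f$ are called its \emph{sides}. For a given side, let $g$ be the large face on $v_2v_3$, which also contains $v_2x$. Let $h$ be the $6^+$-face on $v_1x$. The side is \emph{inner} if $x$ is an end of a poor edge, and \emph{terminal} otherwise. On an inner side $h$ is a 6-face. If $v_1$ is bad, then $h$ is large by (\ref{no366}), so the side is terminal.

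A \emph{chain} of a large face is a maximal sequence of its poor edges in which consecutive members are joined by one edge of the face. A chain has two terminal sides, unless it goes all the way round the face. If a 10-face has a chain of four edges, then the edge joining its two remaining vertices is called its \emph{leftover} edge.

We apply the following rules in order.

\begin{enumerate}[$R1.$]
\item Each vertex sends 140 to each incident 3-face. It sends the following amount to each incident $6^+$-face, according to its type on that face.
\begin{center}
\begin{tabular}{l|ccc}
 & type 0 & type 1 & type 2\\ \hline
bad vertex & -- & 47 & --\\
rich vertex & 90 & 89 & 52\\
any other vertex & 78 & 77 & 46
\end{tabular}
\end{center}

\item Across each edge shared with a 6-face, a large face sends 23 if exactly one end is bad, and 16 if both ends are bad.

\item For each terminal side with $v_1$ not rich, $h$ sends charge to $g$. The amount is 2 if $v_1$ is bad. If $d(v_1)=4$, it is 9 when $x$ is bad and 7 when $x$ is not.

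\item Let $f$ be a hook, or a poor face with both $v_1$ and $v_4$ bad. Suppose that neither $v_5$ nor $v_6$ is rich. By Lemmas \ref{even} and \ref{hook}(1), one of them is a 4-vertex on a 3-face. If $f$ is not a hook, choose the labeling so that $d(v_5)=4$. If $f$ is a hook that leans on a face, then that face sends 12 to $f$ across $v_5v_6$. Otherwise, the large face on $v_4v_5$ sends 12 to $f$ across $v_4v_5$.

\item Suppose that the leftover edge of a 10-face lies on a 3-face $T$ and that both its ends are 4-vertices. Then the 10-face receives 2 from one of the other two faces adjacent to $T$, chosen to be large if possible.

\item Each poor face passes its entire charge, positive or negative, to the large face on its poor edge.
\end{enumerate}

A payment under $R3$ or $R5$ is said to be made \emph{through} the edge that the payer shares with the 3-face concerned.

\begin{lemma}\label{once}
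A face pays at most once through each of its edges. For a side of a poor face, $g$ pays nothing through $v_2x$. A 10-face pays nothing through its leftover edge.
\end{lemma}

\begin{proof}
Suppose that a face pays by $R3$ through an edge. The third vertex of the 3-face on that edge is an end of a poor edge, and it determines the side. So there is only one such payment. Since $v_1$ is not an end of a poor edge, $g$ makes none through $v_2x$. Since $v_1$ has type 1 on $h$ in $R3$, none is made through a triangular leftover edge, whose ends both have type 2.

In $R5$, each edge of $T$ contains a 4-vertex lying on two 3-faces. So no face adjacent to $T$ is poor. Hence $R3$ does not apply at $T$, and $T$ is not of the form $[v_1v_2x]$. Each end of the leftover edge is the vertex $x$ of a terminal side, and the other two faces adjacent to $T$ are the faces $h$ of these sides. The neighbor of $x$ on $h$ outside $T$ is $v_1$, which is not an end of a poor edge. So the edge of $h$ on $T$ is not a leftover edge of $h$. Thus $R5$ applies only once at $T$, and the payment is not made through a leftover edge of the payer.
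\end{proof}

\begin{lemma}
Every vertex has nonnegative final charge.
\end{lemma}

\begin{proof}
A 3-vertex has 234, and spends $140+2\cdot47$ or $3\cdot78$. A 4-vertex that is not rich has 372, and spends $140+2\cdot77+78$ or $2\cdot140+2\cdot46$. Consider a rich vertex of degree $d$ that lies on $k$ 3-faces and has type 2 on $s$ faces. It spends $90d+48k-36s$. This is at most $138d-180$ if $k\le d-4$. Otherwise $(d,k,s)$ is $(5,2,1)$ or $(6,3,3)$, and the inequality holds again.
\end{proof}

\begin{lemma}
Every face of length at most 8 has nonnegative final charge.
\end{lemma}

\begin{proof}
A 3-face and a poor face end with charge 0. A $6^+$-face without triangular edges pays nothing and receives at least $6\cdot78>420$. This covers all 8-faces.

Let $F$ be a 6-face that is not poor. Each bad vertex of $F$ accounts for $47+23=70$ by $R1$ and $R2$. Through a triangular edge, $F$ pays at most 7 if no end is bad. If exactly one end is bad, it pays at most 9, and pays only if the other end is a 4-vertex of type 1. If both ends are bad, it pays nothing. Here we use that, by (\ref{no366}), a 6-face pays under $R5$ only through an edge with no bad end. So the two ends of an isolated triangular edge yield at least 138 after this payment.

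If $F$ has one triangular edge, it keeps at least $138+4\cdot78=450$. If it has two consecutive ones, it keeps at least $46+2\cdot70+3\cdot78=420$. In these cases it pays nothing under $R4$, by Lemma \ref{hook}(2). If it has two disjoint ones, then it pays at most once under $R4$ by the same lemma, and keeps at least $2\cdot138+2\cdot78-12=420$.

Let $F$ be a 7-face with a triangular edge $ab$. Under $R2$ and $R4$ it pays only across its plain edges at $a$ and $b$. After these payments, an end of $ab$ that is not bad yields at least 65. A bad end yields at least 24, unless it is the vertex $v_4$ in an application of $R4$, when it yields 12. In that case the other end is $y$. If $y$ is bad, its plain edge separates two large faces, so $y$ yields 47. Thus $a$ and $b$ always yield at least 48 together, and $F$ keeps at least $48+5\cdot78-9=429$.
\end{proof}

\begin{lemma}
Every $10^+$-face has nonnegative final charge.
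\end{lemma}

\begin{proof}
Let $g$ have length $\ell\ge10$. Set aside 42 of the amount sent by each of its vertices. This covers the 420 needed and leaves a reserve of $42(\ell-10)$. From what remains, each vertex gives \emph{shares} to its two edges on $g$:
\begin{itemize}
\item a vertex of type 0 gives 18 to each edge;
\item a vertex of type 1 that is not bad gives 30 to its plain edge and 5 to its triangular edge;
\item a bad vertex gives 5 to its plain edge if that edge lies on a 6-face, and to its triangular edge otherwise;
\item a vertex of type 2 gives 2 to each edge, or 5 to each if it is rich.
\end{itemize}

We check that the shares cover all payments of $g$ under $R2$--$R5$, except for 6 on each poor edge. For $R2$ this follows from $23=5+18$ and $16=5+5+6$. Consider a payment under $R4$. If the edge crossed has a 4-vertex of type 1 as an end, that vertex supplies the extra 12. Otherwise the edge is $v_4v_5$, where $d(v_5)=3$ and the other neighbor $b$ of $v_5$ on $g$ is not bad. Then we use the share that $v_5$ gives to $v_5b$, which is not needed elsewhere. When $g$ plays the role of $h$ in $R3$, the vertex $x$ gives at least 2 to $v_1x$. It gives 5 if it is bad, because its plain edge then separates two large faces. If $d(v_1)=4$, then $v_1$ gives another 5. A payment under $R5$ is covered by an end of type 2. By Lemma \ref{once}, no share is used twice.

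Just before $R6$, a poor face has charge $\varepsilon(v_1)+\varepsilon(v_4)+\beta$. Here $\varepsilon(v)$ is $-7$ if $v$ is bad, 12 if $v$ is rich, and 0 otherwise. Indeed, $2\cdot47+16+2\cdot77+2\cdot78=420$, and a bad $v_1$ or $v_4$ accounts for 70 instead of 77. The term $\beta\ge0$ comes from $R4$ and from rich vertices among $v_5,v_6$. We have $\beta\ge12$ if the face is a hook or if $v_1$ and $v_4$ are both bad.

Define the \emph{value} of a terminal side of a chain of $g$ as the sum of $\varepsilon(v_1)$, the amount received for that side under $R3$, and the share of $v_2x$. This share is unused by Lemma \ref{once}. The value is at least 9 if $v_1$ is not bad. If $v_1$ is bad, then $h$ is large, so $x$ gives at least 2 to $v_2x$, and the value is at least $-7+2+2=-3$.

Define the \emph{balance} of a chain of $q$ edges as $-6q$, plus the values of its terminal sides, plus the terms $\varepsilon(v_1)\ge0$ of its inner sides, plus the terms $\beta$ of its poor faces. The final charge of $g$ is at least the reserve, plus the balances of its chains, plus any other unused shares.

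A chain going all the way round $g$ has balance at least $-6q$. If $q=1$, the balance is at least $-6+9-3=0$ when at most one of $v_1,v_4$ is bad, and at least $-6-3-3+12=0$ when both are. Now let $q\ge2$, and suppose that a terminal side has value less than 9. Label its poor face according to the other side, which is inner. Then $v_4$ and $x$ are bad and $v_1$ is not. So either $v_1$ is rich or the face is a hook, and in both cases we gain 12. Therefore a chain with two terminal sides and $q\ge2$ has balance at least $18-6q$.

If $\ell\ge11$, then $g$ has at most $\ell/2$ poor edges, and its final charge is at least $42(\ell-10)-3\ell>0$.

Let $\ell=10$. By Lemma \ref{even}, no chain has five edges. Chains with at most three edges have nonnegative balance. So we may assume that $g$ has a chain of four edges, of balance at least $-6$, with leftover edge $xx'$. By Lemma \ref{even} again, we may assume that $x'$ is not bad, so there is no other chain. It remains to find 6 more units.

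Suppose that $xx'$ is triangular. Its shares are unused by Lemma \ref{once}. They total at least 7 if an end is rich. Otherwise they total 4, and $g$ receives 2 by $R5$.

Suppose that $xx'$ is plain. Then $x'$ gives it 30, of which $R2$ uses at most 18. Both ends have type 1, so a payment under $R4$ across $xx'$ would require $x$ to be the vertex $v_4$ of a poor face containing $xx'$. The vertex $v_3$ of that face would then be a bad vertex lying also on the poor face at that end of the chain, contrary to (\ref{no366}). So 12 units are unused.
\end{proof}

Since $G$ has no 9-face, the last three lemmas contradict (\ref{total}). This proves Theorem \ref{strong}, and with it Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AT} N. Alon and M. Tarsi, Colorings and orientations of graphs, Combinatorica 12 (1992) 125--134.

\bibitem{BGRS} O. V. Borodin, A. N. Glebov, A. Raspaud and M. R. Salavatipour, Planar graphs without cycles of length from 4 to 7 are 3-colorable, J. Combin. Theory Ser. B 93 (2005) 303--311.

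\bibitem{BKLY} O. V. Borodin, A. V. Kostochka, B. Lidick\'y and M. Yancey, Short proofs of coloring theorems on planar graphs, European J. Combin. 36 (2014) 314--321.

\bibitem{Bradshaw} P. Bradshaw, Density of list- and correspondence-critical graphs, arXiv:2608.06757.

\bibitem{BCKX} P. Bradshaw, I. Choi, A. Kostochka and J. Xu, A lower bound on the number of edges in DP-critical graphs. II. Four colors, arXiv:2410.01191.

\bibitem{CHKLS} V. Cohen-Addad, M. Hebdige, D. Kr\'al', Z. Li and E. Salgado, Steinberg's Conjecture is false, J. Combin. Theory Ser. B 122 (2017) 452--456.

\bibitem{DP} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, J. Combin. Theory Ser. B 129 (2018) 38--54.

\bibitem{JKSW} L. Jin, Y. Kang, M. Schubert and Y. Wang, Plane graphs without 4- and 5-cycles and without ext-triangular 7-cycles are 3-colorable, arXiv:1702.07558.

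\bibitem{JKZ} L. Jin, Y. Kang and X. Zhu, Planar graphs having no cycle of length 4, 6 or 8 are DP-3-colorable, arXiv:2412.19059.

\bibitem{KJW} Y. Kang, L. Jin and Y. Wang, The 3-colorability of planar graphs without cycles of length 4, 6 and 9, arXiv:1506.04629.

\bibitem{KJZ} Y. Kang, L. Jin and X. Zhu, DP-3-colorability of planar graphs without cycles of length 4, 7 or 9, arXiv:2303.04657.

\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, Combinatorica 34 (2014) 323--329.

\bibitem{LLRYY} R. Liu, S. Loeb, M. Rolek, Y. Yin and G. Yu, DP-3-coloring of planar graphs without 4, 9-cycles and two cycles from $\{5,6,7,8\}$, arXiv:1809.07445.

\bibitem{Schauz} U. Schauz, Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants, Electron. J. Combin. 17 (2010) R13.

\bibitem{Voigt} M. Voigt, A non-3-choosable planar graph without cycles of length 4 and 5, Discrete Math. 307 (2007) 1013--1015.

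\bibitem{Wang} T. Wang, Weak degeneracy of planar graphs without 4- and 6-cycles, arXiv:2303.13267.

\end{thebibliography}

\end{document}
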